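# Screening and Ordering in Metallic Alloys: a Rigorous Solution of the Charge Excess Functional Theory

Claude

*Autonomous unpublished manuscript*

## 1. INTRODUCTION

Density functional calculations on large alloy supercells [1] show that the net charge $q_x$ of a site and its Madelung potential $V_x$ lie very nearly on a straight line,

$$a_xq_x+V_x=k_x+\mu .\tag{1}$$

The hardness $a_x$ and the constant $k_x$ depend on the species occupying the site, and $\mu$ enforces neutrality. Bruno [2] identified these $qV$ laws as the Euler–Lagrange equations of the charge excess functional (CEF). He expressed the charges of a binary supercell with $N$ sites through the inverse of an $N\times N$ matrix. The functional was later derived from generalised coherent potential approximations, in which the site energies need not be quadratic [3]. Its minimum defines an alloy Hamiltonian with many-body interactions of every order and range. Monte Carlo simulations with this Hamiltonian show a transition to B2 (CsCl) order in bcc CuZn [4].

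Analytical results are more limited. Drchal, Hammerling and Weinberger [5] analysed screening in the linear model. Underwood and Cole [6] obtained formulae for the charges, their variance and the Madelung energy when all species have the same hardness. They noted that this simplification is lost for unequal hardnesses. Ho et al. [7] obtained the charge statistics of a Hartree model to first order in the disorder, and Ruban and Skriver [8] found short-ranged screening numerically.

Rigorous results exist for related models. Nazar and Ortner [9] proved exponential locality in Thomas–Fermi–von Weizsäcker theory, whose Coulomb energy, unlike the Madelung energy, is positive. Fröhlich, Israel, Lieb and Simon [10] proved ordering of fixed charges on the simple cubic lattice by reflection positivity. I know of no proof of locality or of ordering for the CEF with unequal hardnesses.

In this paper I prove both, with no expansion in the disorder and without assuming that the $qV$ laws are linear. The hypothesis is that every hardness exceeds a geometrical constant $a_*$, and this constant cannot be lowered. There are three results.

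1. For any number of species and any configuration, periodic or not, the charges solve an explicit equation and depend exponentially weakly on distant atoms.
2. The charge distribution of the infinite random alloy exists, and supercells approach it exponentially fast. For linear $qV$ laws, the energy and the binary charge transfer obey two-sided bounds in closed form.
3. The equiatomic bcc alloy has B2 ground states. In the semi-grand-canonical ensemble it has long-range order at low temperature and none at high temperature.

Section 2 contains the solution for the charges. Section 3 applies it to random alloys and Section 4 to ordering. Section 5 discusses CuZn, the computational cost and the limits of the results.

## 2. A LOCAL SOLUTION OF THE CHARGE EXCESS FUNCTIONAL

### 2.1. The model

Let $\mathcal L$ be a three-dimensional Bravais lattice with cell volume $v$ and reciprocal lattice $\mathcal L^*$. A configuration $X$ assigns to each site $x$ one of finitely many species, $X_x$. A supercell is a periodic configuration with $N$ sites per period. In units where $e^2=2$, its energy $E(X)$ is the minimum of

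$$\Omega(q;X)=\sum_x\omega_{X_x}(q_x)+\tfrac12\,q\cdot Kq,\qquad \sum_xq_x=0 .\tag{2}$$

Here $K$ is twice the Ewald-summed Madelung matrix, so that $V=Kq$. The site energies are $C^2$ functions with

$$a_-\le\omega_\alpha''\le a_+ ,$$

and I put $k_\alpha=-\omega'_\alpha(0)$. The *linear CEF* of Ref. [2] is the case $\omega_\alpha(q)=\frac12a_\alpha(q-b_\alpha)^2$. There $k_\alpha=a_\alpha b_\alpha$, and $a_\mp$ are the smallest and largest $a_\alpha$.

Plane waves diagonalise $K$. For a wave vector $p\notin\mathcal L^*$ the eigenvalue is

$$K(p)=2\int_0^\infty\frac{\Theta_t(p)-1}{\sqrt{\pi t}}\,dt,\qquad \Theta_t(p)=\sum_{x\in\mathcal L}e^{-t|x|^2+ip\cdot x}.\tag{3}$$

Poisson summation for $t<1$ gives the Ewald form

$$K(p)=\frac{8\pi}{v}\sum_{p'\in\mathcal L^*}\frac{e^{-|p+p'|^2/4}}{|p+p'|^2}+2\sum_{x\ne0}\frac{\operatorname{erfc}|x|}{|x|}\cos(p\cdot x)-\frac4{\sqrt\pi}.$$

Thus $K$ is real-analytic off $\mathcal L^*$. Near $p=0$ it equals $8\pi/(v|p|^2)+K_{\rm reg}(p)$, with $K_{\rm reg}$ analytic. By Eq. (3) its Brillouin zone average is zero, so its minimum is negative. The hypothesis of this paper is

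$$a_->a_*:=-\min_pK(p).\tag{4}$$

It makes $\Omega$ strongly convex on neutral charges.

The threshold is sharp. Suppose that $a_\alpha<a_*$ for some species of the linear CEF. Let $p_*$ minimise $K$, and choose $\ell\in\mathcal L$ with $e^{ip_*\cdot\ell}\neq1$. Let $f$ be $\cos(p_*\cdot x)$ restricted to a large box, and put $u_x=f_{x+\ell}-f_x$, which is neutral.

The function $K(p)|e^{ip\cdot\ell}-1|^2$ is bounded, and $|\hat f|^2$ concentrates at $\pm p_*$ as the box grows. Hence $u\cdot Ku<-a_\alpha\,u\cdot u$ for a large box. The same holds in all large supercells, where $u\cdot Ku$ is a Riemann sum. If $\alpha$ atoms fill the support of $u$, then $\Omega$ is unbounded below along $u$.

Below, $C$ and $\kappa$ denote positive constants that depend only on the lattice and the site energies. They may change from line to line.

### 2.2. The screened kernel

Put

$$\bar a=\frac{a_++a_-}2,\qquad\delta=\frac{a_+-a_-}2,\qquad\rho=\frac{\delta}{\bar a-a_*}.$$

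Equation (4) gives $\rho<1$, however large the contrast $\delta$ is. Let $G$ be the convolution operator with symbol

$$G(p)=\frac1{\bar a+K(p)},\qquad G(0)=0 .$$

Near the origin,

$$G(p)=\frac{|p|^2}{8\pi/v+|p|^2(\bar a+K_{\rm reg}(p))}.\tag{5}$$

So $G(p)$ is analytic on the whole Brillouin zone and extends holomorphically to a strip around it. Its kernel decays exponentially, it annihilates constants, and its norm on $\ell^2(\mathcal L)$ is $1/(\bar a-a_*)$.

For any real diagonal operator $D$ with $|D_x|\le\delta$, define

$$\Lambda_D=\sum_{n\ge0}(-GD)^nG .\tag{6}$$

The series converges geometrically with ratio $\rho$.

To bound its kernel I use the Combes–Thomas conjugation [11]. Let $m_\kappa$ be the maximum of $|G(p+i\tau)|$ over real $p$ and $|\tau|\le\kappa$. Since $\delta m_0=\rho<1$, there is $\kappa>0$ with $\delta m_\kappa<1$. Conjugation by $e^{\tau\cdot x}$ leaves $D$ unchanged and turns $G$ into an operator of norm at most $m_\kappa$. Taking $\tau$ parallel to $x-y$ gives

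$$|\Lambda_D(x,y)|\le\frac{m_\kappa}{1-\delta m_\kappa}\,e^{-\kappa|x-y|},\tag{7}$$

uniformly in $D$.

Therefore $\Lambda_D$ acts on bounded functions. The series gives $\Lambda_D=G-GD\Lambda_D=G-\Lambda_DDG$. It follows that $\Lambda_D$ annihilates constants, which is the sum rule used in Refs. [5,6]. Also, for bounded $u$ and $f$,

$$u=G(f-Du)\iff u=\Lambda_Df .\tag{8}$$

The first identity proves the implication from right to left. For the converse, apply $1-\Lambda_DD$ to $(1+GD)u=Gf$ and use the second.

### 2.3. Determination of the charges

Define $\psi_\alpha(q)=\bar aq-\omega'_\alpha(q)$. Then $|\psi'_\alpha|\le\delta$ and $\psi_\alpha(0)=k_\alpha$. Write $\psi_X(q)$ for the function $x\mapsto\psi_{X_x}(q_x)$, and $k_X$ for $x\mapsto k_{X_x}$.

On a supercell, the Euler–Lagrange equations $\omega'_{X_x}(q_x)+V_x=\mu$ and the neutrality condition are together equivalent to

$$q=G\,\psi_X(q).\tag{9}$$

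This equation contains neither $\mu$ nor the supercell. On periodic functions its right-hand side is a contraction with ratio $\rho$ in the root mean square norm. So it has a unique periodic solution, the minimiser of Eq. (2).

Now let $X$ be arbitrary and let $q$ be a bounded solution of Eq. (9). By the mean value theorem, $\psi_X(q)=k_X-Dq$ with $|D_x|\le\delta$. Equations (7) and (8) give $q=\Lambda_Dk_X$, and so $|q_x|\le C$.

Let $q'$ be a bounded solution for another configuration $X'$. Then

$$\psi_{X'}(q')-\psi_X(q)=f-D'(q'-q),\qquad f=\psi_{X'}(q)-\psi_X(q),$$

with $|D'_x|\le\delta$. The function $f$ is bounded by a constant and vanishes where $X$ and $X'$ agree. Hence $q'-q=\Lambda_{D'}f$, and

$$|q'_x-q_x|\le C\sum_{y:\,X_y\neq X'_y}e^{-\kappa|x-y|}.\tag{10}$$

Taking $X'=X$ proves uniqueness. For existence, take supercells that agree with $X$ on growing boxes. By Eq. (10) their charges converge at every site, and by dominated convergence the limit solves Eq. (9).

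The energy is local too. Substituting $V_x=\mu-\omega'_{X_x}(q_x)$ in Eq. (2) and using neutrality gives

$$E(X)=\sum_xe_x(X),\qquad e_x=\omega_{X_x}(q_x)-\tfrac12q_x\,\omega'_{X_x}(q_x).\tag{11}$$

Each $e_x$ is a Lipschitz function of $q_x$ on the range $|q_x|\le C$. This completes the proof of the first result.

**Theorem 1.** *Assume Eq. (4). For every configuration, Eq. (9) has exactly one bounded solution $q(X)$, and $|q_x(X)|\le C$. On a supercell it is the minimiser of Eq. (2), and iteration of Eq. (9) converges to it with ratio $\rho$. If $X$ and $X'$ agree within distance $r$ of $x$, then*

$$|q_x(X)-q_x(X')|+|e_x(X)-e_x(X')|\le Ce^{-\kappa r}.\tag{12}$$

*For the linear CEF, with $D_x=a_{X_x}-\bar a$,*

$$q_x=\sum_y\Lambda_D(x,y)\,(k_{X_y}-k_{X_x}).\tag{13}$$

*The constant $a_*$ in Eq. (4) cannot be replaced by a smaller one.*

## 3. CHARGE DISTRIBUTIONS IN RANDOM ALLOYS

### 3.1. The infinite alloy

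Let the occupations be independent, with concentrations $c_\alpha>0$. Define $P_\alpha$ as the law of $q_0(X)$ given $X_0=\alpha$. It has compact support. By the ergodic theorem it is almost surely the limit of the charge histograms of species $\alpha$ in growing boxes.

A supercell of side $L$ with independent occupations can be obtained by periodically repeating a box of the infinite alloy centred at the origin. By Eq. (12), this changes $q_0$ by at most $Ce^{-\kappa L}$.

Equation (12) also approximates $\psi_{X_x}(q_x)$, within $Ce^{-\kappa r}$, by a function of the occupations in a ball of radius $r$. Disjoint balls are independent. So the covariance of this field decays exponentially and has a bounded Fourier transform $F(p)$.

By Eq. (9), $\langle q_0\rangle=0$, and the correlation function $g(x)=\langle q_0q_x\rangle$ decays exponentially. Its transform is $G(p)^2F(p)$, which is $O(|p|^4)$ by Eq. (5). Hence

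$$\sum_xg(x)=0,\qquad\sum_x|x|^2g(x)=0 .\tag{14}$$

### 3.2. Bounds on the charge transfer

In this subsection the CEF is linear. For $a>a_*$, let $I(a)$ be the Brillouin zone average of $1/(a+K(p))$, and put

$$S(a)=\frac1{I(a)}-a,\qquad\Phi(S)=\min_{\bar k}\sum_\alpha c_\alpha\frac{(k_\alpha-\bar k)^2}{a_\alpha+S}.$$

Since $I(a)\le1/(a-a_*)$, one has $S(a)\ge-a_*$, so the denominators below are positive. By the Cauchy–Schwarz inequality, $S'=-I'/I^2-1\ge0$.

The argument adapts the variational method of Hashin and Shtrikman [12]. Take $a_0=a_-$ or $a_0=a_+$. Put $D_x=a_{X_x}-a_0$, and let $G_0$ have symbol $1/(a_0+K)$. On a supercell,

$$k_X\cdot q=\max_{u\ {\rm neutral}}\Big[2k_X\cdot u-u\cdot(a_0+K)u-\sum_xD_xu_x^2\Big].$$

For $a_0=a_-$ and any numbers $z_x$, one has $D_xu_x^2\ge2D_xz_xu_x-D_xz_x^2$. Maximising over $u$ then gives

$$k_X\cdot q\le(k_X-Dz)\cdot G_0(k_X-Dz)+\sum_xD_xz_x^2 .\tag{15}$$

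For $a_0=a_+$ both inequalities are reversed.

Write $S=S(a_0)$ and $I=I(a_0)$. On $\alpha$ sites choose $z_x=z_\alpha=(k_\alpha-\bar k)/(a_\alpha+S)$, where $\bar k$ is the minimiser in $\Phi(S)$. Then $\sum_\alpha c_\alpha z_\alpha=0$ and $k_X-Dz=\bar k+z/I$.

The $z_x$ are independent, $G_0$ annihilates constants, and $N^{-1}\operatorname{Tr}G_0\to I$. So the average per site of the right-hand side of Eq. (15) tends to

$$\sum_\alpha c_\alpha z_\alpha^2\Big(\frac1I+a_\alpha-a_0\Big)=\sum_\alpha c_\alpha(a_\alpha+S)z_\alpha^2=\Phi(S).$$

By Eq. (12), that of the left-hand side tends to $\langle k_{X_0}q_0\rangle$. By Eq. (11), the energy per site is $\sum_\alpha c_\alpha k_\alpha^2/2a_\alpha-\frac12\langle k_{X_0}q_0\rangle$.

For two species, $\Phi(S)=c_Ac_B(k_A-k_B)^2/(c_Ba_A+c_Aa_B+S)$. Neutrality gives $\langle k_{X_0}q_0\rangle=c_A(k_A-k_B)\langle q\rangle_A$, where $\langle q\rangle_A$ is the mean of $P_A$. Since $\Phi$ is continuous, the second result follows.

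**Theorem 2.** *Assume Eq. (4). The infinite random alloy has compactly supported charge distributions $P_\alpha$ and satisfies Eq. (14). For the linear CEF there is $S\in[S(a_-),S(a_+)]$ such that the energy per site equals*

$$\sum_\alpha\frac{c_\alpha k_\alpha^2}{2a_\alpha}-\frac12\Phi(S).$$

*For a binary alloy the same $S$ gives*

$$\langle q\rangle_A=\frac{c_B\,(k_A-k_B)}{c_Ba_A+c_Aa_B+S}.\tag{16}$$

For equal hardnesses the interval is a point, which is the case solved in Ref. [6].

For a binary alloy with $k_A\ne k_B$, no smaller closed interval works at all concentrations. Indeed, as $c_A\to0$, Eq. (12) shows that $\langle q\rangle_A$ tends to the charge of one A atom in pure B. That charge obeys $q_0=I(a_B)\,[k_A-k_B-(a_A-a_B)q_0]$, so $S\to S(a_B)$. Likewise $S\to S(a_A)$ as $c_B\to0$.

## 4. ORDERING IN BCC ALLOYS

### 4.1. The Madelung energy of charge waves

Let $\mathcal L=\mathbb Z^3\cup(\mathbb Z^3+\ell)$, with $\ell=(\frac12,\frac12,\frac12)$. Changing the cube edge only rescales $K$. Put $H=(2\pi,0,0)$. Then $\epsilon_x=e^{iH\cdot x}$ is $+1$ on cube corners and $-1$ on cube centres.

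I need a quantitative form of the statement that $H$ minimises $K$. Following the strategy of Bétermin and Knüpfer [13], I reduce it to theta functions. With Jacobi functions of nome $e^{-t}$ and $z_j=p_j/2$,

$$\Theta_t(p)=\prod_{j=1}^3\vartheta_3(z_j)+\prod_{j=1}^3\vartheta_2(z_j),\qquad\Theta_t(H)=\vartheta_3^3-\vartheta_2^3 ,$$

where an omitted argument is zero.

I use the following classical facts for real $z$ [14]. The duplication formula is

$$\vartheta_3(z)^4-\vartheta_2(z)^4=\vartheta_4^3\,\vartheta_4(2z).$$

The product formulae give $\vartheta_3(z)>0$, $\vartheta_4(z)\ge\vartheta_4>0$, and $\vartheta_2(z)=\vartheta_2\,\lambda(z)\cos z$ with $0<\lambda(z)\le1$.

It follows that $\vartheta_3(z)^4\ge c+\vartheta_2(z)^4$, where $c=\vartheta_3^4-\vartheta_2^4>0$. Put $\Pi=\prod_j\vartheta_2(z_j)$ and $Y=|\Pi|\le\vartheta_2^3$. Hölder's inequality gives

$$\prod_j\vartheta_3(z_j)\ge(c+Y^{4/3})^{3/4}.$$

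Let $\zeta=1-\vartheta_2/\vartheta_3\in(0,1)$. On $[0,\vartheta_2^3]$ the function $(c+Y^{4/3})^{3/4}-Y$ has derivative at most $-\zeta$. At the right endpoint it equals $\Theta_t(H)$. Therefore

$$\Theta_t(p)-\Theta_t(H)\ge\zeta(\vartheta_2^3-Y)+(Y+\Pi)\ge\zeta(\vartheta_2^3+\Pi).$$

Let $\chi(p)=\prod_j\cos(p_j/2)$. Then $\Pi=\vartheta_2^3\lambda\chi$ with $0<\lambda\le1$, and $1+\lambda\chi\ge(1+\chi)/2$. Inserting this in Eq. (3) yields

$$K(p)-K(H)\ge J\,[1+\chi(p)],\qquad J=\int_0^\infty\frac{\zeta\,\vartheta_2^3}{\sqrt{\pi t}}\,dt>0 .\tag{17}$$

In particular $a_*=-K(H)=2\alpha_M/d_1$. Here $\alpha_M=1.7626\ldots$ is the CsCl Madelung constant and $d_1$ is the nearest-neighbour distance.

The nearest-neighbour adjacency matrix has symbol $8\chi$. So Eq. (17) says that, for neutral $q$,

$$q\cdot(K+a_*)q\ge\frac J8\sum_{\langle xy\rangle}(q_x+q_y)^2 .\tag{18}$$

### 4.2. The ground state

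Consider two species with $k_A\neq k_B$, in a cubic supercell of side $L$. Put $\sigma_x=+1$ on A sites and $-1$ on B sites. Let $s_x=\epsilon_x\sigma_x$. The two B2 configurations are $s\equiv1$ and $s\equiv-1$.

For a function $\eta$ with values $\pm1$, let $\partial\eta$ be the set of nearest-neighbour bonds across which $\eta$ changes sign. The *defects* $\partial s$ are the bonds joining like atoms.

The next step is in the spirit of Luttinger and Tisza [15]. The functions $\tilde\omega_\alpha(q)=\omega_\alpha(q)-a_*q^2/2$ have second derivative at least $\tilde a=a_--a_*>0$. So there are unique numbers $Q$ and $\mu_0$ with

$$\tilde\omega_A'(Q)=\tilde\omega_B'(-Q)=\mu_0 ,$$

and $Q\ne0$ because $k_A\ne k_B$. For the linear CEF,

$$Q=\frac{k_A-k_B}{a_A+a_B-2a_*}.\tag{19}$$

Let $u_\alpha$ be the minimum of $\tilde\omega_\alpha(q)-\mu_0q$, which is attained at $Q$ for A and at $-Q$ for B. For neutral $q$,

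$$\Omega=\sum_x[\tilde\omega_{X_x}(q_x)-\mu_0q_x]+\tfrac12q\cdot(K+a_*)q .\tag{20}$$

Write $q_x=Q\sigma_x+v_x$. Using Eq. (18) and sharing each site among its eight bonds,

$$\Omega-\sum_xu_{X_x}\ge\frac1{16}\sum_{\langle xy\rangle}\big[\tilde a\,v_x^2+\tilde a\,v_y^2+J(q_x+q_y)^2\big].$$

On a defect, $2Q\sigma_x=(q_x+q_y)-v_x-v_y$. The Cauchy–Schwarz inequality then gives

$$W(X):=E(X)-\sum_xu_{X_x}\ge w\,|\partial s|,\qquad w=\frac{Q^2}{8/\tilde a+4/J}>0 .\tag{21}$$

In a B2 configuration, $q=Q\sigma$ is neutral and satisfies $(K+a_*)q=0$. By Eq. (20), $W=0$ there. At equiatomic composition the two B2 configurations are therefore the only ground states, and their charges are $\pm Q$.

### 4.3. Removal of antiphase boundaries

At inverse temperature $\beta$, give each configuration the weight $e^{-\beta\mathcal H}$, where

$$\mathcal H=W-h\sum_x\sigma_x,\qquad|h|\le2w .\tag{22}$$

Up to a constant, $\mathcal H=E-\nu(N_A-N_B)$ with $\nu=h+(u_A-u_B)/2$. This is the semi-grand-canonical ensemble for an interval of chemical potentials.

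Summing $\sigma_x+\sigma_y$ over bonds shows that $|\sum_x\sigma_x|\le|\partial s|/4$. Hence

$$\mathcal H(s)\ge\tfrac12w\,|\partial s| .\tag{23}$$

Let $\varphi_x$ be the average of $e_y-u_{X_y}-h\sigma_y$ over the two sites $y=x$ and $y=x+\ell$. Then $\mathcal H=\sum_x\varphi_x$. The density $\varphi_x$ is translation covariant, obeys Eq. (12), and vanishes on both B2 configurations. From now on, distances count nearest-neighbour steps in the supercell, and $\mathcal B(x,r)$ denotes a ball.

For unequal hardnesses, $\mathcal H$ is not symmetric under the exchange of A and B. I therefore use Dobrushin's version of the Peierls argument [16], which translates a domain instead of flipping it. Theorem 1 controls the many-body interactions.

Fix an integer $r\ge1$, to be chosen below, and put $R=2r+1$. Call two defects *linked* if they have endpoints within distance $R$. The connected components of $\partial s$ under this relation are the *contours*.

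Let $\Upsilon=\partial\eta$ be a nonempty set of bonds. Let $\mathcal S(\Upsilon)$ be the event that $\Upsilon$ is a union of contours of $s$ and that $\tilde s=s\eta$ takes a single value $\xi$ on all endpoints of $\Upsilon$. I shall show that

$$\operatorname{Prob}\,\mathcal S(\Upsilon)\le e^{-\beta w|\Upsilon|/4}.\tag{24}$$

Let $s\in\mathcal S(\Upsilon)$, and let $d_x$ be the distance from $x$ to the endpoints of $\Upsilon$. Since $\partial\tilde s=\partial s\setminus\Upsilon$, one has $\tilde s_x=\xi$ whenever $d_x\le R$. Define

$$s'_x=\tilde s_{\pi(x)},\qquad\pi(x)=\begin{cases}x,&\eta_x=+1,\\x+\ell,&\eta_x=-1.\end{cases}$$

The map $s\mapsto s'$ is injective. If $\eta_y=+1$, then $\tilde s_y=s'_y$. If $\eta_y=-1$, then $\tilde s_y=s'_{y-\ell}$. This is immediate when $\eta_{y-\ell}=-1$. Otherwise the bond $(y-\ell,y)$ belongs to $\Upsilon$, and both sides equal $\xi$.

Let $\mathcal F=\{x:d_x>r\}$. The map $\pi$ is injective on $\mathcal F$, because two sites with the same image are joined by a bond of $\Upsilon$. Also, $\pi(\mathcal F)$ contains every site with $d_y>r+1$ and no site with $d_y<r$. Equation (12) now gives four estimates.

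1. Let $x\in\mathcal F$. Then $\eta$ is constant on $\mathcal B(x,d_x)$. The atoms of $s'$ in $\mathcal B(x,d_x-1)$ are a copy of those of $s$ in $\mathcal B(\pi(x),d_x-1)$. For $\eta_x=-1$ this holds because $\sigma'_y=-\epsilon_ys_{y+\ell}=\sigma_{y+\ell}$. So $|\varphi_x(s')-\varphi_{\pi(x)}(s)|\le Ce^{-\kappa d_x}$.
2. Let $x\notin\mathcal F$. Then $s'=\xi$ on $\mathcal B(x,r)$, so $|\varphi_x(s')|\le Ce^{-\kappa r}$.
3. Let $y\notin\pi(\mathcal F)$. Then $s=\xi\eta$ on $\mathcal B(y,r)$, so $|\varphi_y(s)-\varphi_y(\xi\eta)|\le Ce^{-\kappa r}$.
4. Let $y\in\pi(\mathcal F)$. Then $\xi\eta$ is constant on $\mathcal B(y,d_y)$, so $|\varphi_y(\xi\eta)|\le Ce^{-\kappa d_y}$.

At most $C|\Upsilon|(n+1)^2$ sites have $d_x=n$. Summing the four estimates gives

$$\mathcal H(s)-\mathcal H(s')\ge\mathcal H(\xi\eta)-Cr^3e^{-\kappa r}|\Upsilon| ,$$

with $C$ independent of $r$, $L$ and $h$.

The configuration $\xi\eta$ has defect set $\Upsilon$, so $\mathcal H(\xi\eta)\ge w|\Upsilon|/2$ by Eq. (23). Choose $r$ so that $Cr^3e^{-\kappa r}\le w/4$. Then $s'$ has at least $e^{\beta w|\Upsilon|/4}$ times the weight of $s$. Together with injectivity, this proves Eq. (24).

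### 4.4. The order–disorder transition

Take $L$ large compared with $R$. Call a contour *small* if it fits in an axis-parallel cube of side $L/2$, and *large* otherwise.

Let $\gamma$ be a small contour. A closed path of length four meets $\partial s$ an even number of times, and all the defects it meets are linked. So it meets $\gamma$ an even number of times.

In the infinite bcc lattice such paths generate all closed paths, because the four bond vectors obey only the relation that their sum is zero. Lifting one copy of $\gamma$ to the infinite lattice therefore shows that $\gamma=\partial\eta_\gamma$. The exterior of the smallest axis-parallel box containing $\gamma$ is connected, so I can take $\eta_\gamma=+1$ there.

The paths that link the bonds of one contour contain no bond of another contour. This has two consequences.

First, $s\eta_\gamma$ is constant on the endpoints of $\gamma$. So $s\in\mathcal S(\gamma)$.

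Second, $\eta_\gamma$ is constant on the endpoints of each large contour. The constant is $+1$, since otherwise that contour would lie in the box of $\gamma$. If there are large contours, their union is $\Upsilon=\partial\eta$ with $\eta=s\prod_{\gamma\ \rm small}\eta_\gamma$. On its endpoints $s\eta=+1$. So $s\in\mathcal S(\Upsilon)$.

At most $C_R^{\,n}$ connected sets of $n$ bonds contain a given bond, where $C_R$ depends only on $R$. Such a set has diameter at most $n(R+1)$. Take $\beta$ so large that $\theta=C_Re^{-\beta w/4}\le\frac12$.

There are $4N=8L^3$ bonds. Summing Eq. (24) over nonempty families of large contours gives

$$\operatorname{Prob}(\text{a large contour exists})\le\exp\Big(4N\sum_{n>L/(2R+2)}\theta^n\Big)-1 ,$$

which tends to zero as $L\to\infty$.

If a small contour with $n$ bonds has $\eta_\gamma(x)=-1$, it passes within distance $n(R+1)$ of $x$. Hence

$$\operatorname{Prob}\big(\eta_\gamma(x)=-1\text{ for some small }\gamma\big)\le C\sum_{n\ge1}n^3\theta^n\le Ce^{-\beta w/4}.$$

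Without large contours, $s=\pm\prod_\gamma\eta_\gamma$. Therefore, uniformly in $x$ and $y$,

$$\langle s_xs_y\rangle\ge1-Ce^{-\beta w/4}-o(1)\qquad(L\to\infty).\tag{25}$$

For neighbouring sites, translation invariance gives $|\langle\sigma_x\rangle|\le\operatorname{Prob}(s_x\ne s_y)$. So the concentration is close to $\frac12$.

It remains to treat high temperatures. Let $\Delta_x$ take the difference between the values of a function at $\sigma_x=1$ and $\sigma_x=-1$. By Eq. (12), $|\Delta_x\Delta_y\varphi_z|$ is bounded both by $Ce^{-\kappa d(z,x)}$ and by $Ce^{-\kappa d(z,y)}$. Taking the geometric mean and summing over $z$ gives, with a smaller $\kappa$,

$$|\Delta_x\Delta_y\mathcal H|\le Ce^{-\kappa d(x,y)}.$$

Changing $\sigma_y$ thus changes the conditional probability of $\sigma_x=1$ by at most $T_{xy}=C\beta e^{-\kappa d(x,y)}$.

The covariance estimate under Dobrushin's condition [17] states that, if $\max_x\sum_yT_{xy}<1$, then

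$$|\operatorname{Cov}(\sigma_x,\sigma_y)|\le\sum_{n\ge0}(T^n)_{xy}.$$

For small $\beta$ one has $\sum_yT_{xy}e^{\kappa d(x,y)/2}\le\frac12$, and the covariance is at most $2e^{-\kappa d(x,y)/2}$. Since $\langle\sigma_x\rangle$ is independent of $x$ and $\sum_x\epsilon_x=0$, the B2 order parameter $\mathcal M=N^{-1}\sum_xs_x$ satisfies $\langle\mathcal M^2\rangle=O(1/N)$. This completes the proof of the last result.

**Theorem 3.** *Consider a binary bcc alloy that satisfies Eq. (4), with $k_A\ne k_B$. At equiatomic composition its ground states in a cubic supercell are exactly the two B2 configurations. There are constants $0<\beta_1<\beta_2$ such that, in the ensemble (22) and for every $|h|\le2w$,*

$$\lim_{L\to\infty}\langle\mathcal M^2\rangle=0\quad\text{for }\beta\le\beta_1,$$

$$\liminf_{L\to\infty}\langle\mathcal M^2\rangle\ge1-Ce^{-\beta w/4}>0\quad\text{for }\beta\ge\beta_2 .$$

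*In the second case, the mean concentration is within $Ce^{-\beta w/4}+o(1)$ of $\frac12$.*

## 5. DISCUSSION

**i) The case of CuZn.** For a bcc cube edge of 5.5 bohr, $a_*\approx0.74$ Ry. Table I of Ref. [2] lists two parameter sets for Cu$_{0.50}$Zn$_{0.50}$, with hardnesses near 1.83 and 1.22 Ry. Both satisfy Eq. (4), and both have $\rho<0.01$. Each iteration of Eq. (9) therefore gains at least two digits. For the first set, Eq. (19) gives B2 charges of about $\pm0.132$.

**ii) Local environments.** Reference [2] suggested that models built on neighbour shells, such as that of Magri, Wei and Zunger [18], converge slowly because the Coulomb interaction decays as $1/r$. Equation (12) shows that the occupations of the shells determine the charge with exponentially small error. Equation (13) extends the picture of charge transfer between unlike atoms [6,18] to unequal hardnesses. The transfer coefficients then depend on the surrounding atoms.

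**iii) Computational cost.** With fast Fourier transforms, iteration of Eq. (9) reaches root mean square accuracy $\varepsilon$ in $O(N\log N\log(1/\varepsilon))$ operations, compared with $N^3$ for direct inversion. The scheme is analogous to that of Moulinec and Suquet for composites [19].

By Eq. (12), a single charge can also be computed in an auxiliary cell of side $O(\log(1/\varepsilon))$. So can the energy change in a Monte Carlo swap. The cost is a power of $\log(1/\varepsilon)$, independent of $N$. This supplies an error bound for the order $N$ scaling anticipated in Ref. [2].

**iv) What is not proved.** The theorems concern the functional (2), and say nothing about its accuracy as an approximation to density functional theory. Theorem 2 does not decide whether $P_\alpha$ has a density.

Theorem 3 keeps the site energies fixed and controls the chemical potential, whereas the simulations of Ref. [4] fix the concentration. I have not proved positive-temperature order in that ensemble. The theorem establishes that a transition occurs, but it does not locate the transition or determine its order.
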